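\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\eqdef{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand\bs{\mathbf{s}}
\newcommand\bt{\mathbf{t}}
\newcommand\bv{\mathbf{v}}
\newcommand\bx{\mathbf{x}}
\newcommand\bz{\mathbf{z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Zariski Closures of Petri Net Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
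  We show that the Zariski closure of the image of a Petri net
  language, under a morphism into rational matrices, is computable.
  This holds for reachability and for coverability languages with any
  number of counters, and was known for one counter.  We also show
  that the closure is attained on a bounded sublanguage, and that
  one can decide whether a weighted automaton vanishes on a Petri net
  language.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given finitely many rational square matrices, one cannot decide
whether some product of them is zero \cite{Paterson}.  One can still
compute the Zariski closure of the set of those products, and so find
all the polynomial equations that they satisfy.  This is due to
Derksen, Jeandel and Koiran \cite{DJK} for invertible matrices, and to
Hrushovski, Ouaknine, Pouly and Worrell \cite{HOPW} in general.  As a
consequence, the closure of the image $\varphi[L]$ is computable for
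every regular language $L$ and every morphism $\varphi$ from words to
rational matrices.  This is how one obtains the polynomial invariants
of affine programs.

Ait El Manssour, Naraghi, Shirmohammadi and Worrell \cite{AMNSW} have
extended this to one-counter languages, and have shown that it fails
for indexed languages.  They leave open the case of the coverability
and reachability languages of vector addition systems with states, or
Petri nets, with two counters or more \cite[Section~1.4]{AMNSW}.  We
settle both cases, for any number of counters
(Theorem~\ref{thm:main}).  Since the closure of $\varphi[L]$ is empty
exactly when $L$ is, this contains the reachability problem for Petri
nets, which is decidable \cite{Mayr,Kosaraju,Lambert} and
Ackermann-complete \cite{LS19,CO,Leroux}.

Our method has a parallel in the study of transfinite words over a Noetherian
space by Goubault-Larrecq, Halfon and Lopez \cite{GHL}.  There, the
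closures of the suffixes of a word decrease, hence stabilize.  This
cuts each word into finitely many \emph{topologically indecomposable}
factors.  The closure of each factor is an \emph{atom}, and closed sets
are finite unions of products of atoms.  We cut runs in a similar
fashion, and let each factor range over an atom.  Topological
indecomposability is what reconciles matrices with counters: pumping
arguments for Petri nets only produce runs when an exponent is large
enough, with no uniform threshold, but an indecomposable sequence has
the same closure as each of its tails.  We borrow some terminology from
\cite{GHL}, and our proofs do not depend on its theorems.

The argument owes much to two other lines of work.  Its treatment of
counters follows the decomposition of Mayr, Kosaraju and Lambert, with
the dimension-based termination argument of Leroux and Schmitz
\cite{LS19}.  That decomposition is read as one into ideals in
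\cite{LS15}, and is compared with integer counters in \cite{CZ}.
Factors of constant rank go back at least to \cite{Reutenauer}, and we
handle them by exterior powers as in \cite{HOPW,AMNSW}.  The pumping of
such factors under a Zariski closure is used for one counter in
\cite{AMNSW}.

The difficulty is that the classical decomposition inserts cycles into
a run, and that a cycle with a singular matrix can destroy the value
of the run.  The harmless cycles need not form a regular language, and
one cannot even decide which ranks occur.  We therefore replace
strongly connected graphs by full matrix algebras.  We never compute
those algebras, since all the lengths that matter can be bounded from
their dimensions alone.

\paragraph{\emph{Outline.}}
Section~\ref{sec:prelim} collects the tools we need.
Section~\ref{sec:virtual} introduces virtual runs, whose counters may
become negative, and shows that their values are in the closure of the
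values of runs.  The converse occupies the next five sections.  We
define atoms in Section~\ref{sec:cores}, cut runs into factors in
Section~\ref{sec:decomp}, and refine the factors in
Section~\ref{sec:wf}.  We find short cycles to be pumped in
Section~\ref{sec:pumping}, and conclude in Section~\ref{sec:density}.
This yields a test for upper bounds on the closure.  Matching lower
bounds, and the algorithm, are given in Section~\ref{sec:products}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Topology.}

We write $\cl A$ for the closure of $A$, and $f[A]$ for its image by
$f$.  If $f$ is continuous, then $f[\cl A]\subseteq\cl f[A]$.  A space
is \emph{Noetherian} if it has no infinite strictly descending chain
of closed sets.

Sets of matrices, and of tuples of matrices, are seen as subsets of
some $\C^N$ with the Zariski topology.  That topology is Noetherian,
and polynomial maps are continuous.  The closure of a subset of $\Q^N$
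is the zero set of finitely many polynomials with rational
coefficients, and \emph{computing} it means producing such
polynomials.  Given a closed set $F$ and a polynomial map $f$ over
$\Q$, one computes $\cl f[F]$ by elimination.  We also use the
following.

\begin{thm}[\cite{HOPW}]
  \label{thm:HOPW}
  One can compute the closure of the monoid generated by a given
  finite set of rational square matrices.
\end{thm}

Following \cite[Section~10]{GHL}, the \emph{support} of an infinite
word $x_0x_1x_2\cdots$ over a Noetherian space is the closure of its
set of letters.  We call the word \emph{topologically indecomposable}
if all its non-empty suffixes have the same support.  This is what the
definition given there amounts to for words of length $\omega$.  The
next proof starts like that of \cite[Lemma~10.2]{GHL}.

\begin{lemma}
  \label{lemma:orbit}
  Let $\sigma$ be a homeomorphism of a Noetherian space $X$.  For
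  every $x\in X$, the word $x\,\sigma(x)\,\sigma^2(x)\cdots$ is
  topologically indecomposable.
\end{lemma}
\begin{proof}
  Let $F_n$ be the support of the suffix that starts at position $n$.
  These sets form a descending chain, so $F_n=F_{n+1}$ for some $n$.
  Since $\sigma$ is bijective and $\sigma[F_i]=F_{i+1}$ for every $i$,
  all of them are equal.
\end{proof}

\begin{corollary}
  \label{corl:powers}
  For all $m\times m$ matrices $M_1$, \ldots, $M_K$, the word whose
  letter at position $n$ is $(M_1^{m+n},\ldots,M_K^{m+n})$ is
  topologically indecomposable.
\end{corollary}
\begin{proof}
  Each $M_l$ restricts to an automorphism of $\Img M_l^m$.  Hence
  $(N_l)_l\mapsto(M_lN_l)_l$ is a linear automorphism of the space of
  tuples $(N_l)_l$ with $\Img N_l\subseteq\Img M_l^m$, and
  Lemma~\ref{lemma:orbit} applies.
\end{proof}

\subsection{Rational series.}

A \emph{rational series}, namely the behavior of a weighted automaton
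over $\Q$, is a map $f(w)=\alpha\mu(w)\beta$ on words, where $\mu$ is
a monoid morphism into rational square matrices, $\alpha$ is a row and
$\beta$ is a column.  Rational series are effectively closed under
linear combinations and pointwise products, and include the
characteristic functions of regular languages.  If the representation
$(\alpha,\mu,\beta)$ has minimal dimension, then the rows
$\alpha\mu(w)$ span the whole space, and so do the columns
$\mu(w)\beta$.  See \cite{BR} for all this.

Assume that words act linearly on a vector space of dimension $N$.
The span of the orbit of a vector is then generated by its images
under words of length at most $N$.  Indeed, the spans obtained from
longer and longer words grow strictly until they stop for good.  We
call this the \emph{span argument}.

The idea of the following lemma is used for Parikh automata in
\cite{BCKN}.

\begin{lemma}
  \label{lemma:Z}
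  Given a rational series $f$, a regular language $R$, a morphism
  $\Theta$ from words to $\Z^e$, and $\bx\in\Z^e$, one can decide
  whether $f$ vanishes on $R\cap\Theta^{-1}(\bx)$.
\end{lemma}
\begin{proof}
  Multiplying $f$ by the characteristic function of $R$, we may ignore
  $R$.  Let $c\geq1$ be an integer that exceeds the absolute values of
  the entries of $\bx$ and of the images of letters by $\Theta$.  As
  $f^2$ is a rational series,
  \[
    \sum_w f(w)^2\,X_0^{c|w|+c}\prod_{i=1}^e
    X_i^{c|w|+c+\Theta(w)(i)-\bx(i)}
  \]
  is a rational power series in commuting variables, which we obtain
  by one matrix inversion.  Its diagonal is
  $\sum_{\Theta(w)=\bx}f(w)^2X^{c|w|+c}$, and this is zero if and only
  if $f$ vanishes on $\Theta^{-1}(\bx)$.  The diagonal of a rational
  power series satisfies a non-zero linear differential equation with
  polynomial coefficients, and such an equation can be computed
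  \cite{Lipshitz,BLS}.  This gives a linear recurrence on the
  coefficients of the diagonal.  Past the largest integer root of its
  leading polynomial, each coefficient is a linear combination of
  earlier ones, so only finitely many have to be inspected.
\end{proof}

\subsection{Vector addition systems.}
\label{sec:VAS}

A \emph{vector addition system} consists of a finite alphabet
$\Sigma$, a morphism $\Delta\colon\Sigma^*\to\Z^d$, and two vectors
$\bs,\bt\in\N^d$.  The $d$ coordinates are the \emph{counters}, and
$\Delta(w)$ is the \emph{effect} of $w$.  A word \emph{read from}
$\bv\in\Z^d$ \emph{visits} the vectors $\bv+\Delta(p)$, where $p$
ranges over its prefixes.  A \emph{run} is a word which, read from
$\bs$, only visits vectors of $\N^d$ and ends at $\bt$.  We use the
maximum norm on vectors, and $\|\Delta\|\geq1$ is an upper bound on
the norms of the effects of letters.

A \emph{Petri net language} is a morphic image of $L\cap R$, where $L$
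is the set of runs of a vector addition system and $R$ is regular.
Taking transitions as letters, one sees that the reachability language
of a vector addition system with states is of that form.  So is its
coverability language: add a last phase of silent transitions that
decrement counters.

Let $\varphi$ be a morphism into rational matrices.  We can compose it
with the morphism that defines the language, and we eliminate $R$ as
follows.  Let $T_a$ be the transition matrix of the letter $a$ in a
deterministic automaton for $R$, and let
$\psi(a)\eqdef T_a\otimes(\varphi(a)\oplus1)$.  There is a linear map
$\pi$ that sends $\psi(w)$ to $(\varphi(w),1)$ if $w\in R$, and to
$(0,0)$ otherwise.  For every $L'\subseteq\Sigma^*$, therefore,
\begin{equation}
  \label{eq:states}
  \cl\varphi[L'\cap R]=\{M\mid(M,1)\in\cl\pi[\cl\psi[L']]\}.
\end{equation}

From now on, we fix a vector addition system with set of runs $L$, an
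integer $m\geq1$, and a morphism $\varphi$ from $\Sigma^*$ to rational
$m\times m$ matrices.  The \emph{rank} of a word $w$ is the rank of
$\varphi(w)$.  In Sections~\ref{sec:virtual} to~\ref{sec:density}, a
\emph{computable} bound is computed from the system, from $m$ and from
its explicit arguments.  It never depends on $\varphi$.

\section{Virtual runs}
\label{sec:virtual}

\begin{definition}[Virtual run]
  \label{defn:virtual}
  Let $B\in\N$.  A \emph{$B$-virtual run} is a word that can be written
  \[
    w=x_0z_1^mx_1\cdots z_K^mx_K
  \]
  with $K\leq B$ and $|z_l|\leq B$ for every $l$, so that the
  following holds, where $\theta_l\eqdef\Delta(z_1\cdots z_l)$ for
  $0\leq l\leq K$.
  \begin{enumerate}
  \item $\bs+\Delta(w)=\bt$, each $\theta_l$ is in $\N^d$, and
    $\theta_K=0$.
  \item If $\theta_l(i)=0$ and $w$ is read from $\bs$, then counter
    $i$ stays between $0$ and $B$ throughout the $l$th window.
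  \end{enumerate}
  The $l$th \emph{window} is the factor made of $x_l$, of the copy of
  $z_l$ just before it if $l>0$, and of the copy of $z_{l+1}$ just
  after it if $l<K$.  We write $L_B$ for the set of $B$-virtual runs.
\end{definition}

\begin{proposition}
  \label{prop:sound}
  Let $w\in L_B$ be written as above, and let
  $w^{(n)}\eqdef x_0z_1^{m+n}x_1\cdots z_K^{m+n}x_K$.  There is an
  $n_0$ such that $w^{(n)}$ is a run for every $n\geq n_0$, and
  $\varphi(w)\in\cl\{\varphi(w^{(n)})\mid n\geq n_0\}$.
\end{proposition}
\begin{proof}
  Since $\theta_K=0$, the word $w^{(n)}$ leads from $\bs$ to $\bt$.
  The vectors that it visits in its $l$th window are those that $w$
  visits in its own, translated by $n\theta_l$.  By (1) and (2), they
  are in $\N^d$ for $n$ large.  This takes care of the factors $x_l$,
  and of the first and last copies of each $z_l$.  A vector visited in
  another copy is a convex combination of the vectors visited at the
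  same place in the first and last copies, so it is in $\N^d$ too.

  The matrix $\varphi(w^{(n)})$ is a fixed polynomial function of the
  tuple $(\varphi(z_l)^{m+n})_l$, and $w=w^{(0)}$.  The second claim
  follows from Corollary~\ref{corl:powers}.
\end{proof}

\begin{example}
  Let $d=1$, $\Delta(a)=1$, $\Delta(b)=-1$ and $\bs=\bt=0$.  For every
  word $x$ of effect $0$, $a^mxb^m$ is a $2$-virtual run.  One cannot
  drop the powers of $a$ and $b$.  If
  $\varphi(a)=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$
  and
  $\varphi(b)=\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$,
  then the value of a non-empty word is that of its first letter, so
  $\varphi(ba)\notin\cl\varphi[L]$.
\end{example}

\begin{lemma}
  \label{lemma:virtual:zero}
  Given $B$ and a rational series $f$, one can decide whether $f$
  vanishes on $L_B$.
\end{lemma}
\begin{proof}
  We choose words $z_1$, \ldots, $z_K$ that meet the conditions on
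  lengths and on the vectors $\theta_l$.  For each pair $(l,i)$ with
  $\theta_l(i)=0$, we choose a value in $\{0,\ldots,B\}$ for counter
  $i$ at the start of the $l$th window.  There are finitely many
  choices, and we treat them one by one.

  We number the $K+1+mK$ factors of the word from left to right, and
  tag each letter with the number of its factor.  Having the right
  shape, and satisfying (2) from the chosen values, is a regular
  property of tagged words.  The chosen values are the true ones if
  and only if, for each pair $(l,i)$, the letters with tags below a
  given number have a given total effect on counter $i$.  Together
  with $\bs+\Delta(w)=\bt$, this is a condition of the form
  $\Theta(w)=\bx$, and Lemma~\ref{lemma:Z} applies.
\end{proof}

\section{Cores and atoms}
\label{sec:cores}

\begin{definition}[Frame]
  A \emph{frame} is a pair $(V,Q)$, where $V$ is a vector subspace of
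  $\Q^d$ and $Q$ is a finite set of cosets $\bv+V$ with $\bv\in\N^d$,
  called \emph{states}.  It has an \emph{edge} with label $a\in\Sigma$
  from $q$ to $q+\Delta(a)$ whenever both are states.  A counter is
  \emph{rigid} if that coordinate vanishes on $V$, and \emph{free}
  otherwise.
\end{definition}

A rigid counter has a well-defined, non-negative value at each state.
A \emph{path} is a word of edges in which consecutive edges match.  We
apply $\Delta$ and $\varphi$ to words of edges through their labels,
and we write a path for its label when no confusion can arise.

Let $0\leq r\leq m$.  We define a morphism $\nu_r$ on words of edges
by mapping an edge from $q$ to $q'$ with label $a$ to
$E_{qq'}\otimes\Lambda^r\varphi(a)$.  Here $E_{qq'}$ is a matrix unit
indexed by $Q$, and $\Lambda^r$ is the $r$th exterior power.  The
dimension of $\nu_r$ is at most $D\eqdef2^m|Q|$.  For a non-empty word
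$p$, we have $\nu_r(p)\neq0$ if and only if $p$ is a path of rank at
least $r$.  If $p$ is a non-empty path of rank exactly $r$, then
$\nu_r(p)$ has rank one.

\begin{definition}[Core, atom, substitute]
  A \emph{core} of rank $r$ in a frame is a pair $(y,h)$ of non-empty
  paths such that both $h$ and $hyh$ are paths of rank $r$.  Its
  \emph{atom} is the set $Y$ of all words of edges $p$ such that $hph$
  is a path of rank $r$.  A \emph{substitute} for the core is a matrix
  $M$ such that $\varphi(h)M\varphi(h)=\varphi(hyh)$.
\end{definition}

The atom contains $y$, and consists of paths with the same endpoints
as $y$.  Let us write $\nu_r(h)$ as $\beta_0\alpha_0$, a column times
a row.  Then $Y$ is the set of words at which the rational series
$f(p)\eqdef\alpha_0\nu_r(p)\beta_0$ is non-zero, and
\begin{equation}
  \label{eq:mult}
  f(php')=f(p)f(p').
\end{equation}
We fix a representation $(\alpha,\mu,\beta)$ of $f$ of minimal
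dimension.  That dimension lies between $1$ and $D$.  A word of edges
$p$ is \emph{live} if $\mu(p)\neq0$, is a \emph{pump} if
$\tr\mu(p)\neq0$, and is \emph{short} if $|p|\leq D^2$.  We let $Z$ be
the set of effects of short pumps.

The next lemma says that live words and pumps behave like the paths
and the cycles of a strongly connected graph.

\begin{lemma}
  \label{lemma:core}
  For every core, the following holds.
  \begin{enumerate}
  \item $\mu(h)=\beta\alpha$, and $p\in Y$ if and only if $hph$ is
    live.  The live words are the factors of the elements of $Y$; in
    particular they are paths of rank at least $r$.
  \item The powers of a pump are live, and its effect is in $V$.
  \item If $p_1$, \ldots, $p_l$ are live, then
    $p_1c_1p_2\cdots c_{l-1}p_l$ is live for some short words $c_i$.
  \item If $p$ is live, then $pc$ and $cp$ are pumps for some short
    word $c$.
  \item The effect of a pump $z$ is a sum of at most $|z|$ elements of
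    $Z$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) By \eqref{eq:mult},
  $\alpha\mu(p)(\mu(h)-\beta\alpha)\mu(p')\beta=0$ for all $p$ and
  $p'$, so $\mu(h)=\beta\alpha$ by minimality.  Hence
  $\mu(hph)=f(p)\beta\alpha$.  By minimality again, $\mu(p)\neq0$ if
  and only if $f(p'pp'')\neq0$ for some $p'$ and $p''$.

  (2) A matrix with non-zero trace is not nilpotent.  If $z$ is a
  pump, $zz$ is therefore a path, so $z$ is empty or ends at the state
  where it starts.

  (3), (4) The matrices $\mu(php')=\mu(p)\beta\,\alpha\mu(p')$ span
  the full matrix algebra.  By the span argument, so do the matrices
  $\mu(c)$ with $c$ short.  If $M$ and $M'$ are non-zero, then the
  linear maps $X\mapsto MXM'$ and $X\mapsto\tr(MX)=\tr(XM)$ are
  non-zero, so each is non-zero at such a matrix $\mu(c)$.  This gives
  (4), and gives (3) by induction on $l$.

  (5) We take one commuting variable $X_e$ per edge $e$, and let
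  $A\eqdef\sum_eX_e\,\mu(e)\otimes\mu(e)$.  Writing $X^p$ for the
  product of the variables along $p$,
  \[
    \tr A^l=\sum_{|p|=l}(\tr\mu(p))^2X^p.
  \]
  No cancellation occurs, so the monomials of $\tr A^l$ are exactly
  the $X^p$ where $p$ is a pump of length $l$.  The dimension of $A$
  is at most $D^2$.  By Newton's identities, $\tr A^l$ is a polynomial
  with rational coefficients in $\tr A$, \ldots, $\tr A^{D^2}$.  Hence
  $X^z$ is a product of monomials $X^p$, where each $p$ is a non-empty
  short pump.
\end{proof}

\begin{lemma}
  \label{lemma:interior}
  Let $y^\circ\in Y$, and let $\delta$ be a linear combination of all
  the elements of $Z$ with positive integer coefficients.  There is an
  $N_0\geq1$ such that, for every positive multiple $N$ of $N_0$, some
  $\hat y\in Y$ starts and ends with $y^\circ$ and satisfies
  $\Delta(h\hat y)=N\delta$.
\end{lemma}
\begin{proof}
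  Let $C$ be the real convex cone generated by $Z$, and $C'$ be the
  one generated by the vectors $\Delta(hp)$, $p\in Y$.  For $p\in Y$,
  $\tr\mu(hp)=f(p)\neq0$, so $C'\subseteq C$ by
  Lemma~\ref{lemma:core}~(5).  For every short pump $z$ and every $n$,
  items (1)--(3) of that lemma give short words $c$, $c'$ with
  $cz^nc'\in Y$.  Then $\Delta(hcz^nc')/n$ tends to $\Delta(z)$, so
  $C'$ is dense in $C$ for the Euclidean topology.  A convex set
  contains the relative interior of its Euclidean closure, so $C'$
  contains the relative interior of $C$.

  That relative interior contains $\delta$, hence also
  $\delta-\varepsilon\Delta(hy^\circ)$ for some rational
  $\varepsilon>0$.  The latter vector is rational, so it is a
  combination of vectors $\Delta(hp)$, $p\in Y$, with non-negative
  rational coefficients.  Let $N_0$ be twice a common denominator of
  those coefficients and of $\varepsilon$.  For a positive multiple
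  $N$ of $N_0$, we can write
  $N\delta=k\Delta(hy^\circ)+\sum_{i=1}^l\Delta(hp_i)$ with $k\geq2$
  and $p_i\in Y$.  We let
  $\hat y\eqdef y^\circ hp_1\cdots hp_l(hy^\circ)^{k-1}$, which is in
  $Y$ by \eqref{eq:mult}.
\end{proof}

\section{Decompositions}
\label{sec:decomp}

\begin{definition}[Decomposition]
  \label{defn:decomp}
  Let $w$ be a word, read from $\bv_0$.  A \emph{decomposition} of $w$
  is a factorization $w=w_1\cdots w_k$ with the following data, where
  $\bv_j\eqdef\bv_0+\Delta(w_1\cdots w_j)$.  Each index $j$ is
  \begin{itemize}
  \item either \emph{plain}, and then $w_j$ is a letter;
  \item or equipped with a core $(y_j,h_j)$ in a frame $(V_j,Q_j)$,
    where $y_j$ starts at $\bv_{j-1}+V_j$ and has label $w_j$.
  \end{itemize}
  We require that $M_1\cdots M_k=\varphi(w)$ whenever
  $M_j=\varphi(w_j)$ for $j$ plain and $M_j$ is a substitute for
  $(y_j,h_j)$ otherwise.  The \emph{size} of the decomposition is the
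  maximum of $k$ and of the numbers $|Q_j|$.
\end{definition}

Runs are always read from $\bs$.  We write $Y_j$ and $Z_j$ for the
sets $Y$ and $Z$ of the core at index $j$.  Decompositions of
consecutive factors can be concatenated.  Since $\varphi(w_j)$ is a
substitute for $(y_j,h_j)$, we also obtain a decomposition when we
replace the core at index $j$ by a decomposition of $w_j$.

The following is our counterpart of the factorization in
\cite[Lemma~10.2]{GHL}.  The closures of suffixes are replaced by
linear spans, which makes the number of factors uniformly bounded.

\begin{lemma}
  \label{lemma:cut}
  There is a computable function $\kappa$, with $\kappa(n)\geq n$,
  that has the following property.  Let $(V,Q)$ be a frame with at
  most $n$ states.  Every path $w$ from a state $\bv_0+V$, read from
  $\bv_0$, has a decomposition with at most $\kappa(n)$ factors, all
  of whose cores are in $(V,Q)$.
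\end{lemma}
\begin{proof}
  Let $D\eqdef2^mn$, $\kappa_{m+1}\eqdef0$, and
  $\kappa_r\eqdef(2D+1)(2\kappa_{r+1}+3)+\kappa_{r+1}$.  We show by
  descending induction on $r$ that $\kappa_r$ factors suffice if $w$
  is empty or has rank at least $r$.  We then take
  $\kappa(n)\eqdef\kappa_0$.

  We may assume that $w$ is non-empty and of rank exactly $r$.  By
  repeatedly removing the shortest non-empty prefix of rank $r$, we
  write $w$ as $x_1\cdots x_lx'$.  The word $x'$ is empty or of rank
  greater than $r$, and so is each $x_i$ without its last edge.  Hence
  $\kappa_{r+1}$ factors suffice for $x'$, and $\kappa_{r+1}+1$ for
  each $x_i$.  Let us write $\nu_r(x_i)$ as $\beta_i\alpha_i$.  Since
  $\nu_r(w)\neq0$, we have $\alpha_i\beta_{i+1}\neq0$ for all $i<l$.

  We split $\{1,\ldots,l\}$ into intervals, from left to right.  The
  interval that starts at $i$ ends at the largest $j\geq i$ such that
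  $\alpha_j\beta_i\neq0$, or at $j\eqdef i$ if there is none.  Let
  $W_i$ be the span of $\alpha_i$, \ldots, $\alpha_l$.  If $[i,j]$ is
  not the first interval, then $\beta_i$ annihilates $W_{j+1}$ but not
  $\alpha_{i-1}$, so $W_{j+1}\subsetneq W_{i-1}$.  Applying this to
  the second, fourth, \ldots\ intervals yields a strictly descending
  chain of subspaces.  Hence there are at most $2D+1$ intervals.

  It remains to decompose $x_i\cdots x_j$ into at most
  $2\kappa_{r+1}+3$ factors, for each interval $[i,j]$.  This is clear
  if $j\leq i+1$.  Otherwise $\alpha_j\beta_i\neq0$, and we let
  $y\eqdef x_{i+1}\cdots x_{j-1}$ and $h\eqdef x_jx_i$.  Then
  $\nu_r(hyh)\neq0$, and $x_i$ has rank $r$, so $(y,h)$ is a core of
  rank $r$.  Comparing ranks, $\varphi(h)$ has the same image as
  $\varphi(x_j)$ and the same kernel as $\varphi(x_i)$.  For every
  substitute $M$, the matrix $M-\varphi(y)$ maps that image into that
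  kernel, so $\varphi(x_i)M\varphi(x_j)=\varphi(x_iyx_j)$.  We can
  therefore put this core between the decompositions of $x_i$ and
  $x_j$.
\end{proof}

\section{Well-foundedness}
\label{sec:wf}

\begin{definition}[Saturated]
  A decomposition of a run is \emph{$N$-saturated} if the following
  holds at every index $j$ that carries a core.  Every linear form
  with integer coefficients that takes at most $N$ values on the
  vectors visited by $w_j$, read from $\bv_{j-1}$, vanishes on $V_j$.
\end{definition}

\begin{proposition}
  \label{prop:saturated}
  Given a computable function $F\geq1$, one can compute a number $n^*$
  such that every run has, for some $n\leq n^*$, an $F(n)$-saturated
  decomposition of size at most $n$.
\end{proposition}
\begin{proof}
  The \emph{weight} of a decomposition is the natural sum of the
  ordinals $\omega^{\dim V_j}$ over its cores; compare
  \cite[Section~8]{GHL} and \cite{LS19}.  Let $n_0\eqdef\kappa(1)$ and
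  $n_{i+1}\eqdef n_i+\kappa(n_iF(n_i))$.  Every run is a path in the
  one-state frame with $V=\Q^d$, so it has a decomposition of size at
  most $n_0$ by Lemma~\ref{lemma:cut}.

  Suppose that a decomposition of size at most $n_i$ is not
  $F(n_i)$-saturated, as witnessed by an index $j$ and a form
  $\lambda$.  Let $V\eqdef V_j\cap\ker\lambda$, and let $Q$ be the set
  of cosets modulo $V$ of the vectors visited by $w_j$.  Such a coset
  is determined by a state of $Q_j$ and a value of $\lambda$, so
  $|Q|\leq n_iF(n_i)$.  We replace the core at index $j$ by a
  decomposition of $w_j$ in $(V,Q)$, using Lemma~\ref{lemma:cut}.  The
  size is now at most $n_{i+1}$.  The weight has strictly decreased,
  since $\dim V<\dim V_j$.

  Consider the finite strictly decreasing sequences of ordinals whose
  term number $i$ is a natural sum of at most $n_i$ ordinals among
  $\omega^0$, \ldots, $\omega^d$.  They form an effectively given,
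  finitely branching tree without infinite branch.  By K\"onig's lemma
  it is finite, so we can compute its height $H$.  The process above
  stops within $H$ steps, and $n^*\eqdef n_H$ fits.
\end{proof}

\section{Pumping}
\label{sec:pumping}

In this section we consider decompositions of runs of size at most
$n$.  A number is \emph{small} if its absolute value is at most a
computable function of $n$, which depends neither on the run nor on
its decomposition.  For example, the lengths of short words are small,
and so are the norms of the elements of $Z_j$.

\begin{definition}[Balance]
  A \emph{balance} for a decomposition $w_1\cdots w_k$ of a run
  consists of vectors $\eta_0,\ldots,\eta_k\in\N^d$ and of positive
  integers $\eta_{j,\bz}$ such that $\eta_0=\eta_k=0$ and
  \[
    \eta_j-\eta_{j-1}=\sum_{\bz\in Z_j}\eta_{j,\bz}\,\bz
    \qquad(1\leq j\leq k),
  \]
  where $Z_j\eqdef\emptyset$ if $j$ is plain.  Its \emph{norm} is the
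  largest of the numbers $\eta_j(i)$ and $\eta_{j,\bz}$, and of the
  numbers $\bv_j(i)$ such that $\eta_j(i)=0$.
\end{definition}

\begin{lemma}
  \label{lemma:balance}
  There is a computable function $F_1$ such that every
  $F_1(n)$-saturated decomposition of a run, of size at most $n$, has
  a balance of norm at most $F_1(n)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma:core}~(4) and (5):
  \begin{equation}
    \label{eq:live}
    \parbox{0.8\textwidth}{the effect of a live word of the core at
      index $j$ is a sum of elements of $Z_j$, plus a vector of small
      norm.}
  \end{equation}
  This applies to $y_j$.  Hence there are vectors $\mathbf e_j$ of
  small norm such that the system
  \[
    \bx_{j-1}+\sum_{\bz\in Z_j}x_{j,\bz}\,\bz-\bx_j=\mathbf e_j
    \qquad(1\leq j\leq k),
  \]
  in which $\bx_0$ and $\bx_k$ are the constants $\bs$ and $\bt$, has
  a solution $\xi$ in natural numbers with $\bx_j=\bv_j$ for all $j$.
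  We write the system as $A\xi=\mathbf b$.

  Tucker's theorem \cite{Tucker} states that, for every rational
  matrix $A$, there are a column $\eta\geq0$ with $A\eta=0$ and a row
  $\lambda$ with $\lambda A\geq0$, such that $\eta_u>0$ or
  $(\lambda A)_u>0$ for every column index $u$.  We may take them with
  integer entries.  The dimensions and the entries of $A$ are small,
  so $A$ belongs to a finite list that we can compute from $n$.  By
  searching for $\eta$ and $\lambda$ for each matrix of the list, we
  may assume that their entries are small too.

  The small number $\lambda\mathbf b$ is the sum of the natural
  numbers $(\lambda A)_u\xi_u$.  Hence $\xi_u$ is small whenever
  $\eta_u=0$.  It only remains to show that $\eta_{j,\bz}>0$ for all
  $j$ and $\bz\in Z_j$.

  We see $\lambda$ as a tuple of linear forms $\lambda_1$, \ldots,
  $\lambda_k$ on $\Z^d$.  The entry of $\lambda A$ at the unknown
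  $x_{j,\bz}$ is $\lambda_j(\bz)$, which is therefore non-negative.
  The sum $\sum_{\bz}\lambda_j(\bz)\xi_{j,\bz}$ is small, hence so is
  $\lambda_j(\Delta(y_j))$.  If $y_j=pp'$, then $p$ and $p'$ are live.
  By \eqref{eq:live}, both $\lambda_j(\Delta(p))$ and
  $\lambda_j(\Delta(p'))$ have a small lower bound.  Their sum is
  small, so both are small.  Thus $\lambda_j$ takes a small number of
  values on the vectors visited by $w_j$.

  None of these bounds has used saturation, and we let $F_1(n)$ exceed
  all of them, as well as $\|\bs\|$ and $\|\bt\|$.  By saturation,
  $\lambda_j$ then vanishes on $V_j$, which contains $Z_j$.  Hence
  $\lambda_j(\bz)=0$, and $\eta_{j,\bz}>0$.
\end{proof}

The next lemma is Rackoff's argument \cite{Rackoff}, in which the span
argument replaces the removal of cycles.

\begin{lemma}
  \label{lemma:rackoff}
  Given $D,T\in\N$, one can compute $R\in\N$ with the following
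  property.  Consider an alphabet whose letters have effects in $\Z^d$
  of norm at most $\|\Delta\|$, a morphism $\mu$ from its words to
  matrices of dimension at most $D$, a row $\xi$, a set $I$ of
  counters, and $\bv\in\Z^d$.  Let $y$ be a word with
  $\xi\mu(y)\neq0$.  Assume that, when $y$ is read from $\bv$, each
  counter in $I$ stays non-negative and is at least $R$ at some point.

  Then there is a word $p$ with $|p|\leq R$ and $\xi\mu(p)\neq0$ such
  that, when $p$ is read from $\bv$, each counter in $I$ stays
  non-negative and ends at $T$ or more.
\end{lemma}
\begin{proof}
  Let $H_0\eqdef0$, $\ell_0\eqdef0$,
  $H_i\eqdef T+\|\Delta\|\ell_{i-1}$, and
  $\ell_i\eqdef\ell_{i-1}+D(H_i+\|\Delta\|+1)^i$.  We prove the claim
  by induction on $i\eqdef|I|$, with $H_i$ in place of $R$ in the
  assumption and $\ell_i$ in the conclusion.  Then
  $R\eqdef\max(H_d,\ell_d)$ fits.  If $i=0$, we take $p$ empty.

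  Otherwise, let $y=y'y''$, where $y'$ is the shortest prefix after
  which some counter $\iota\in I$ is at least $H_i$.  Every counter in
  $I$ is at least $H_i\geq H_{i-1}$ at some point of $y''$.  We apply
  the induction hypothesis to $y''$, $\xi\mu(y')$,
  $I\smallsetminus\{\iota\}$ and $\bv+\Delta(y')$.  This gives a word
  $p''$ of length at most $\ell_{i-1}$ with $\xi\mu(y'p'')\neq0$.
  Counter $\iota$ remains at least $T$ along $p''$.

  If $y'$ is empty, we are done.  If not, the counters in $I$ stay in
  the box $X\eqdef\{0,\ldots,H_i+\|\Delta\|\}^I$ along $y'$.  Consider
  the direct sum of copies of the space of rows, indexed by $X$.  A
  letter $a$ acts on it by multiplying by $\mu(a)$ and shifting the
  index by its effect, with result $0$ if this leaves $X$.  By the
  span argument, $\xi\mu(y')$ is a linear combination of rows
  $\xi\mu(p')$, where $|p'|\leq D|X|$, and $p'$ stays in $X$ and has
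  the same effect as $y'$ on $I$.  One of them satisfies
  $\xi\mu(p'p'')\neq0$, and we let $p\eqdef p'p''$.
\end{proof}

\begin{definition}[Variant]
  Given a decomposition $w_1\cdots w_k$ of a run and a balance, a
  \emph{variant} is a word $w'_1\cdots w'_k$ such that:
  \begin{enumerate}
  \item $w'_j=w_j$ if $j$ is plain, and $w'_j\in Y_j$ otherwise;
  \item $\bs+\Delta(w'_1\cdots w'_j)$ agrees with $\bv_j$ on every
    counter $i$ such that $\eta_j(i)=0$, for every $j$.
  \end{enumerate}
\end{definition}

\begin{proposition}
  \label{prop:borders}
  There is a computable number $B$ with the following property.  Every
  run has a decomposition of size at most $B$, a balance of norm at
  most $B$, and for each core two paths $a_j$, $a'_j$ of length at
  most $B$, such that:
  \begin{enumerate}
  \item $h_ja_j$ and $a'_jh_j$ are live;
  \item every variant in which each non-plain $w'_j$ is of the form
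    $a_jxa'_j$ is a $B$-virtual run.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For each $n$, let $R(n)$ be given by Lemma~\ref{lemma:rackoff} for
  $D\eqdef2^mn$ and $T\eqdef F_1(n)+D^2\|\Delta\|+1$.  We apply
  Proposition~\ref{prop:saturated} to $F\eqdef\max(1,F_1,R)$, and then
  Lemma~\ref{lemma:balance}.  This gives an $F(n)$-saturated
  decomposition of size at most $n\leq n^*$, with a balance of norm at
  most $F_1(n)$.  As $n^*$ is computable, it is enough to prove the
  statement with small numbers in place of $B$.

  \emph{Entering and leaving a core.}  Consider the core $(y,h)$ at
  index $j$.  Let $I$ be the set of its free counters $i$ with
  $\eta_{j-1}(i)=0$.  By saturation, each free counter takes more than
  $R(n)$ values along $y$, so it reaches $R(n)$.  We apply
  Lemma~\ref{lemma:rackoff} with $\xi\eqdef\alpha$ and
  $\bv\eqdef\bv_{j-1}$, and obtain a word $p$ of small length such
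  that $hp$ is live.  By the choice of $T$, for every short $c$, the
  word $pc$ keeps the counters in $I$ non-negative from $\bv_{j-1}$,
  and has a positive effect on each of them.  By
  Lemma~\ref{lemma:core}~(4), one of these words $pc$ is a pump, which
  we call $u$.  Therefore:
  \begin{enumerate}
  \item[(a)] $\Delta(u)$ is positive on $I$, and for every short $c$,
    the word $pcu$ keeps the counters in $I$ non-negative when read
    from $\bv_{j-1}$.
  \end{enumerate}
  Let $I'$ be the set of free counters $i$ with $\eta_j(i)=0$.  We
  argue in the same way after reversing words, negating effects and
  transposing matrices.  We obtain a word $p'$ such that $p'h$ is
  live, and a pump $u'$, both of small length, such that:
  \begin{enumerate}
  \item[(b)] $\Delta(u')$ is negative on $I'$, and for every short
    $c$, the word $u'cp'$ keeps the counters in $I'$ non-negative when
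    read so as to end at $\bv_j$.
  \end{enumerate}

  \emph{The list of pumps.}  Let $N_1$ be a small integer that exceeds
  $\|\Delta\|(|u|+|u'|)$ for all cores.  The vectors
  \[
    \theta^-\eqdef N_1\eta_{j-1}+\Delta(u),\qquad
    \theta^+\eqdef N_1\eta_j-\Delta(u')
  \]
  are positive on all free counters.  By Lemma~\ref{lemma:core}~(5),
  $\Delta(u)+\Delta(u')$ is a sum of fewer than $N_1$ elements of
  $Z_j$.  Since every $\eta_{j,\bz}$ is positive, $\theta^+-\theta^-$
  is a sum of a small number of elements of $Z_j$, say of the effects
  of short pumps $u_1$, \ldots, $u_l$.  Let $N_2\geq1$ be a small
  integer that exceeds every $\|\Delta(u_1\cdots u_i)\|$, for all
  cores.

  Let $z_1$, \ldots, $z_K$ be the list made of $N_2$ copies of $u$,
  then $N_2$ copies of the list $u_1,\ldots,u_l$, then $N_2$ copies of
  $u'$.  Adding their effects one by one leads from
  $N_1N_2\eta_{j-1}$ to $N_1N_2\eta_j$.  The intermediate sums are of
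  the forms
  \begin{align*}
    &(N_2-e)N_1\eta_{j-1}+e\theta^- &&(1\leq e\leq N_2),\\
    &(N_2-e)\theta^-+e\theta^++\Delta(u_1\cdots u_i) &&(0\leq e<N_2),\\
    &(N_2-e)\theta^++eN_1\eta_j &&(0\leq e<N_2).
  \end{align*}
  All of them are positive on the free counters.  On rigid counters
  the sums do not change, because effects of pumps are in $V_j$.

  Using Lemma~\ref{lemma:core}~(2) and (3), we choose short words
  $c_1$, \ldots, $c_K$ so that
  \[
    a_j\eqdef pc_1z_1^m,\qquad
    a'_j\eqdef z_2^mc_2\cdots z_K^mc_Kp'
  \]
  satisfy (1).  Their lengths are small.

  \emph{Variants are virtual runs.}  Let $w'$ be a variant as in (2).
  We factor it as in Definition~\ref{defn:virtual}, using the
  displayed $m$th powers of all cores, in order.  Condition (1) of
  that definition holds by the computation above, and because
  $\eta_0=\eta_k=0$.  We turn to condition (2).

  Let $i$ be a rigid counter of the core at index $j$ with
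  $\eta_{j-1}(i)=0$, or equivalently $\eta_j(i)=0$.  It has the value
  $\bv_{j-1}(i)$ at the start of $w'_j$, and $w'_j$ is a path from the
  state $\bv_{j-1}+V_j$.  Throughout $w'_j$, counter $i$ therefore has
  its value at the current state, which is non-negative.  It takes at
  most $n$ values, so it is at most $F_1(n)+n\|\Delta\|$.  This
  settles the windows between two pumps of the same core, since the
  corresponding sum can only vanish on such counters.

  Every other window consists of the suffix $u'c_Kp'$ of some $w'_j$,
  of the plain letters that follow, and of the prefix $pc_1u$ of the
  next non-plain factor $w'_{j'}$.  The suffix is absent in the first
  window, where we let $j\eqdef0$, and the prefix is absent in the
  last, where we let $j'\eqdef k+1$.  The sum attached to the window
  is $N_1N_2\eta_j$, and $\eta_j=\cdots=\eta_{j'-1}$.  Let
  $\eta_j(i)=0$.  Between factors, counter $i$ takes the values
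  $\bv_j(i)$, \ldots, $\bv_{j'-1}(i)$, which are non-negative and
  small.  In the suffix and in the prefix, it is non-negative by (b)
  and (a) where it is free, and by the previous paragraph where it is
  rigid.  The window has small length, so the counter remains small.
\end{proof}

\section{Density of virtual runs}
\label{sec:density}

Topological indecomposability has taken us from runs to virtual runs.
We now use it in the other direction.

\begin{lemma}
  \label{lemma:dense}
  Consider a decomposition of a run $w$, a balance, and a path
  $y_j^\circ\in Y_j$ for each core.  Let $P$ be the set of variants in
  which each non-plain $w'_j$ is of the form $y_j^\circ xy_j^\circ$.
  Then $\varphi(w)\in\cl\varphi[P]$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lemma:interior}, there are an integer $N\geq1$, common
  to all cores, and paths $\hat y_j\in Y_j$ that start and end with
  $y_j^\circ$, such that $\Delta(h_j\hat y_j)=N(\eta_j-\eta_{j-1})$.
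  For $n\geq1$, let $w(n)$ be obtained from $w$ by replacing each
  $y_j$ by
  \[
    y_j(n)\eqdef(\hat y_jh_j)^n\,y_j\,(h_j\hat y_j)^n.
  \]
  That path is in $Y_j$ by \eqref{eq:mult}.  The first $j$ factors of
  $w(n)$ lead from $\bs$ to $\bv_j+2nN\eta_j$, so $w(n)\in P$.

  Let $H_j\eqdef\varphi(h_j)$.  Since $y_j$ and $\hat y_j$ are in
  $Y_j$, the matrices $\varphi(h_jy_j)$ and $\varphi(h_j\hat y_j)$
  restrict to automorphisms $g_j$ and $\hat g_j$ of $\Img H_j$.  For
  $n\geq0$, let
  \[
    M_j(n)\eqdef\varphi(\hat y_j)\,\hat g_j^{\,n-1}\,g_j\,
    \hat g_j^{\,n-1}\,\varphi(h_j\hat y_j),
  \]
  and let $M_j(n)\eqdef\varphi(w_j)$ if $j$ is plain.  For $n\geq1$
  and each core, $M_j(n)=\varphi(y_j(n))$.  Hence
  $M_1(n)\cdots M_k(n)=\varphi(w(n))$.  For $n=0$,
  \[
    H_jM_j(0)H_j=\hat g_j\hat g_j^{-1}g_j\hat g_j^{-1}\hat g_jH_j
    =g_jH_j=\varphi(h_jy_jh_j).
  \]
  So $M_j(0)$ is a substitute, and $M_1(0)\cdots M_k(0)=\varphi(w)$ by
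  Definition~\ref{defn:decomp}.

  The product $M_1(n)\cdots M_k(n)$ is a fixed polynomial function of
  the tuple $(\hat g_j^{\,n-1})_j$.  By Lemma~\ref{lemma:orbit}, these
  tuples form a topologically indecomposable word.  The value at $n=0$
  is therefore in the closure of the values at $n\geq1$.
\end{proof}

\begin{thm}
  \label{thm:virtual}
  From a vector addition system and an integer $m\geq1$, one can
  compute a number $B$ such that $\cl\varphi[L]=\cl\varphi[L_B]$ for
  every morphism $\varphi$ into rational $m\times m$ matrices.
\end{thm}
\begin{proof}
  We take $B$ from Proposition~\ref{prop:borders}.  By
  Proposition~\ref{prop:sound}, $\varphi[L_B]\subseteq\cl\varphi[L]$.
  Conversely, let $w$ be a run, with the data of
  Proposition~\ref{prop:borders}.  By Lemma~\ref{lemma:core}~(3) and
  (1), $Y_j$ contains a path $y_j^\circ$ of the form $a_jca'_j$.  The
  set $P$ of Lemma~\ref{lemma:dense} is then included in $L_B$, so
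  $\varphi(w)\in\cl\varphi[L_B]$.
\end{proof}

\begin{corollary}
  \label{corl:zero}
  One can decide whether a given rational series vanishes on a given
  Petri net language, hence whether two weighted automata over $\Q$
  agree on it.
\end{corollary}
\begin{proof}
  We compose the series with the morphism that defines the language,
  and multiply it by the characteristic function of the regular
  constraint.  We are left with a series $\alpha\varphi(w)\beta$ and
  the set $L$ of runs of a vector addition system.  The equation
  $\alpha M\beta=0$ defines a closed set, so by
  Theorem~\ref{thm:virtual} the series vanishes on $L$ if and only if
  it vanishes on $L_B$.  We conclude by
  Lemma~\ref{lemma:virtual:zero}.
\end{proof}

\section{Products}
\label{sec:products}

Corollary~\ref{corl:zero} lets us check any given polynomial equation.
In order to know when we have found all of them, we approximate the
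closure from below.  A language is \emph{bounded} if it is included in
a product $u_1^*\cdots u_l^*$, where the $u_i$ are words.  Finite
unions and concatenations of bounded languages are bounded, and so is
the set of factors of the words of a bounded language.

We write $g^*$ for the set of non-negative powers of a matrix $g$.
The next proof uses the group-theoretic ingredients of \cite{DJK}.  As
in \cite[Proposition~5.4]{GHL}, products of irreducible sets are
irreducible because multiplication is continuous.

\begin{lemma}
  \label{lemma:group}
  Let $S$ be a submonoid of $\GL_r(\Q)$, and $G$ be its closure in
  $\GL_r(\C)$.  Then $G$ is a group, and is the closure of
  $g_1^*\cdots g_l^*$ for some $g_1,\ldots,g_l\in S$.
\end{lemma}
\begin{proof}
  We take closures in $\GL_r(\C)$.  Lemma~\ref{lemma:orbit}, applied
  to multiplication by $g$ and to the point $g^{-1}$, shows that
  $g^{-1}\in\cl g^*$.  Every closed submonoid is therefore a group.

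  Let us say that a set is \emph{covered} if it is included in
  $\cl(g_1^*\cdots g_l^*)$ for some $g_1,\ldots,g_l\in S$.  Finite
  unions, products and closures of covered sets are covered.  We must
  show that $G$ is covered.

  Let $\mathcal H$ be the family of covered irreducible closed sets
  that contain the identity, and let $H\in\mathcal H$ have maximal
  dimension.  For $H'\in\mathcal H$, the set $\cl(HH')$ is in
  $\mathcal H$ and contains $H$ and $H'$, so it equals $H$.  Hence $H$
  is the largest element of $\mathcal H$, and is a group.  For
  $g\in S$, both $gHg^{-1}$ and the identity component of the group
  $\cl g^*$ are in $\mathcal H$.  Thus $H$ is normal in $G$, and
  contains a positive power of each element of $S$.  The automorphisms
  of the field $\C$ permute $\mathcal H$, so they preserve $H$, which
  is therefore defined over $\Q$.  So is $G$.

  By a theorem of Chevalley \cite[Theorem~5.6]{Borel}, $H$ is the
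  kernel of a representation $\rho\colon G\to\GL_N(\C)$ defined over
  $\Q$.  Then $\rho[S]$ is a subgroup of $\GL_N(\Q)$ whose elements
  have finite orders.  Those orders are bounded, since only finitely
  many cyclotomic polynomials have degree at most $N$.  By Burnside's
  theorem on complex linear groups of finite exponent, $\rho[S]$ is
  finite.  Hence $S$ is included in a finite union of cosets $gH$ with
  $g\in S$.  That union is closed and covered, and contains $G$.
\end{proof}

\begin{thm}
  \label{thm:bounded}
  For every vector addition system and every morphism $\varphi$ into
  rational matrices, there are words $u_1$, \ldots, $u_l$ such that
  $\cl\varphi[L]=\cl\varphi[L\cap u_1^*\cdots u_l^*]$.
\end{thm}
\begin{proof}
  We fix the data of Proposition~\ref{prop:borders} for every run.  We
  number the states of each frame, so that only finitely many labeled
  graphs occur as frames.

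  \emph{Anchors and loops.}  For each of these graphs and each $r$, we
  choose finitely many non-empty paths of rank $r$, called
  \emph{anchors}, whose images by $\nu_r$ span the same space as the
  images of all non-empty paths of rank $r$.  Consider a core
  $(y_j,h_j)$ of rank $r$, with series $f$.  We have
  $f(y_jh_jy_j)\neq0$, so $f(y_je_jy_j)\neq0$ for some anchor $e_j$ of
  rank $r$, by linearity.  Then $e_j$ is live.  By
  Lemma~\ref{lemma:core}~(3), there are paths $b_j\eqdef a_jc$ and
  $b'_j\eqdef c'a'_j$, with $c$ and $c'$ short, such that
  $y_j^\circ\eqdef b_je_jb'_j$ is in $Y_j$.

  A \emph{loop} at $e_j$ is either the empty word, or a path $\ell$
  that starts with $e_j$ and such that $\ell e_j$ is a path of rank
  $r$.  As $\nu_r(e_j)$ has rank one, $\nu_r(\ell e_j)$ is then a
  non-zero multiple of $\nu_r(e_j)$.  It follows that loops form a
  monoid, and that $b_j\ell e_jb'_j\in Y_j$ for every loop $\ell$.
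  Every element of $Y_j$ of the form $y_j^\circ xy_j^\circ$ is
  obtained in this way, with $\ell\eqdef e_jb'_jxb_j$.  Moreover,
  $\varphi(\ell)$ restricts to an automorphism of $\Img\varphi(e_j)$,
  which determines $\varphi(\ell e_j)$.

  \emph{Types.}  The \emph{type} of a run records its plain letters
  with their indices; the graph and the paths $b_j$, $e_j$, $b'_j$ at
  each other index; the vectors $\eta_j$; and the numbers $\bv_j(i)$
  such that $\eta_j(i)=0$.  There are finitely many types.  We fix the
  type $\tau$ of some run.

  Let $\mathcal M$ be the monoid of tuples
  $\ell=(\ell_1,\ldots,\ell_k)$, where $\ell_j$ is empty if $j$ is
  plain and is a loop at $e_j$ otherwise.  Let $w_\tau(\ell)$ be the
  word made of the plain letters and of the factors
  $b_j\ell_je_jb'_j$.  Let $\chi$ be the morphism that maps $\ell$ to
  the tuple of integers $\Delta(\ell_1\cdots\ell_j)(i)$, where $(j,i)$
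  ranges over the pairs with $\eta_j(i)=0$.  There is a tuple
  $\chi_0$, determined by $\tau$, such that $w_\tau(\ell)$ is a
  variant of a given run of type $\tau$ if and only if
  $\chi(\ell)=\chi_0$.  Let $X\eqdef\chi^{-1}(\chi_0)$.  By
  Proposition~\ref{prop:borders}, $w_\tau[X]\subseteq L_B$.  By
  Lemma~\ref{lemma:dense}, $\cl\varphi[w_\tau[X]]$ contains the value
  of every run of type $\tau$.  In particular $X$ is non-empty, and we
  pick $\ell^0\in X$.

  \emph{An inverse for $\chi_0$.}  We claim that $\chi(\ell')=-\chi_0$
  for some $\ell'\in\mathcal M$.  Consider a run of type $\tau$.
  Lemma~\ref{lemma:interior}, applied to the paths
  $b_j\ell^0_je_jb'_j$, gives a common integer $N$ and paths
  $\hat y_j=b_j\ell^0_je_jx_j\in Y_j$ such that
  $\Delta(h_j\hat y_j)=N(\eta_j-\eta_{j-1})$.  Let
  $\ell'_j\eqdef e_jx_jh_jb_j$.  Since $\hat y_j$ starts with
  $b_je_j$, the word $\ell'_je_j$ is a factor of
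  $\hat y_jh_j\hat y_j\in Y_j$.  It is therefore live, and $\ell'_j$
  is a loop.  Finally $\Delta(\ell^0_j\ell'_j)=N(\eta_j-\eta_{j-1})$,
  so $\chi(\ell^0\ell')=0$.

  \emph{One product per type.}  Let $g(\ell)$ be the direct sum of the
  restrictions of the matrices $\varphi(\ell_j)$ to the spaces
  $\Img\varphi(e_j)$.  After a choice of bases, $g$ is a morphism from
  $\mathcal M$ to invertible rational matrices, and
  $\varphi(w_\tau(\ell))$ is a polynomial function of $g(\ell)$.  We
  apply Lemma~\ref{lemma:group} to $g[\chi^{-1}(0)]$.  Its closure $G$
  is a group, and is the closure of $g(\ell^1)^*\cdots g(\ell^q)^*$
  for some $\ell^1,\ldots,\ell^q\in\chi^{-1}(0)$.  For every
  $\ell\in X$, both $\ell'\ell^0$ and $\ell'\ell$ are in
  $\chi^{-1}(0)$, so
  \[
    g(\ell)=g(\ell^0)\,g(\ell'\ell^0)^{-1}\,g(\ell'\ell)\in g(\ell^0)G.
  \]
  Hence $\varphi[w_\tau[X]]\subseteq\cl\varphi[P_\tau]$, where
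  $P_\tau\eqdef w_\tau[\ell^0(\ell^1)^*\cdots(\ell^q)^*]$.  This is a
  bounded language, included in $w_\tau[X]$ and therefore in $L_B$.

  \emph{Back to runs.}  The union $P$ of the languages $P_\tau$ is a
  bounded subset of $L_B$, and $\varphi[L]\subseteq\cl\varphi[P]$.
  For $w\in P$, each word $w^{(n)}$ of Proposition~\ref{prop:sound} is
  a concatenation of at most $2B+1$ words, each of which is a factor
  of a word of $P$ or a power of a word of length at most $B$.  All
  the words $w^{(n)}$ thus lie in a single product
  $U=u_1^*\cdots u_l^*$.  By that proposition,
  $\varphi[P]\subseteq\cl\varphi[L\cap U]$.
\end{proof}

This proof is not effective.  Indeed, for the one-state frame there is
an anchor of rank $0$ if and only if some product of the given
matrices is zero.  Corollary~\ref{corl:zero} makes up for this.

\begin{thm}
  \label{thm:main}
  Given a Petri net language and a morphism $\varphi$ into rational
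  matrices, one can compute the Zariski closure of the image of the
  language by $\varphi$.  This applies to the reachability and
  coverability languages of vector addition systems with states, in
  every dimension.
\end{thm}
\begin{proof}
  By \eqref{eq:states}, it suffices to compute $\cl\varphi[L]$, where
  $L$ is the set of runs of a vector addition system.

  Given words $u_1$, \ldots, $u_l$, we can compute
  $C\eqdef\cl\varphi[L\cap u_1^*\cdots u_l^*]$ as follows.  The set of
  tuples $\bx\in\N^l$ such that $u_1^{\bx(1)}\cdots u_l^{\bx(l)}$ is a
  run is definable in Presburger arithmetic.  It is therefore,
  effectively, a finite union of sets
  $\bx_0+\N\bx_1+\cdots+\N\bx_q$ \cite{GS}.  Let $\Gamma(\bx)$ be the
  block diagonal matrix with blocks $\varphi(u_i)^{\bx(i)}$.  For each
  of those sets, we compute the closure of the monoid generated by
  $\Gamma(\bx_1)$, \ldots, $\Gamma(\bx_q)$, using
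  Theorem~\ref{thm:HOPW}.  We then compute the closure of its image by
  the polynomial map that multiplies by $\Gamma(\bx_0)$ and takes the
  product of the diagonal blocks.  The union of the results is $C$.

  For every polynomial $F$, the map $w\mapsto F(\varphi(w))$ is a
  rational series.  Applying Corollary~\ref{corl:zero} to the
  equations of $C$, we can decide whether $\varphi[L]\subseteq C$, in
  which case $C=\cl\varphi[L]$.  We run this test on all finite lists
  of words in turn.  By Theorem~\ref{thm:bounded}, it eventually
  succeeds.
\end{proof}

In particular, one can decide whether the image of a Petri net
language by $\varphi$ is finite, since a set is finite if and only if
its closure is.  Here is the consequence for program analysis.

\begin{corollary}
  Consider a vector addition system with states, extended with
  rational registers that transitions update by affine maps and never
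  test, and an initial configuration.  For each control state, one can
  compute the Zariski closure of the set of reachable values of the
  counters and registers.  One can also compute the closure of the set
  of register values that are reachable with a prescribed control
  state and prescribed counter values.
\end{corollary}
\begin{proof}
  We take the transitions as letters.  We let $\varphi$ map each of
  them to the matrix of its affine action on counters and registers,
  written as a row in homogeneous coordinates.  We apply
  Theorem~\ref{thm:main} to the coverability language with target $0$
  for the first claim, and to the reachability language for the
  second.  It remains to multiply by the initial row.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

We have shown that the Zariski closure of the image of a Petri net
language is computable.  It is approached from above through virtual
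runs, which only require integer counters and only depend on the
dimension of the matrices.  It is approached from below through
bounded sublanguages.

Two problems remain.  The first is complexity.  Computing the closure
is Ackermann-hard, and our algorithm comes with no upper bound, because
Theorem~\ref{thm:bounded} gives no estimate on the words $u_i$.  Can
the closure be computed in Ackermannian time?

The second concerns zero tests.  The result of \cite{AMNSW} allows
them on its single counter, while two counters with zero tests make
even emptiness undecidable.  Does Theorem~\ref{thm:main} still hold
when one counter among many may be tested for zero?

\end{document}
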